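\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Euc}{Euc}
\DeclareMathOperator{\diag}{diag}

\title[A complete compact manifold without closed geodesics]{A complete compact semi-Riemannian manifold without closed geodesics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
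\begin{abstract}
Allout and Chaib showed that a compact quotient of a Lie group with a complete left-invariant metric of signature $(2,4)$ may have no closed geodesic.
We give a short, self-contained proof.
It rests on the behavior of three coordinates along a geodesic: one is bounded, one is concave, and one is affine.
\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Lyusternik and Fet \cite{LF}, a compact Riemannian manifold always carries a closed geodesic, that is, a nonconstant periodic one.

For indefinite metrics, existence theorems need additional hypotheses.
In Lorentzian signature, Tipler \cite{Tipler} and Galloway \cite{Galloway} work under causality assumptions, Flores, Javaloyes and Piccione \cite{FJP} use a somewhere timelike Killing field, and Suhr \cite{Suhr} treats surfaces.
The general statement was disproved by Allout, Belkacem and Zeghib \cite{ABZ}.
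Their counterexamples include Lorentz three-manifolds and a quotient of $\Sol\times\Euc$ of signature $(2,4)$, where $\Sol$ and $\Euc$ are the connected isometry groups of the Minkowski and Euclidean planes. All of them are incomplete.
By changing the metric on the $\Sol$ factor, Allout and Chaib obtained a complete one.

\begin{theorem}[{\cite[Theorem~1.1]{AC}}]\label{thm:main}
There exist a Lie group $G$, a geodesically complete left-invariant metric $q$ of signature $(2,4)$ on $G$, and a cocompact lattice $\Gamma\subset G$ such that no geodesic of $(\Gamma\backslash G,q)$ is closed.
\end{theorem}

The purpose of this note is to give a simpler proof. We use coordinates $(\theta,s,u,v,x,y)$ on $G$ in which every geodesic satisfies
\[
\dot\theta=a\cos\theta+b\sin\theta,\qquad \ddot s=-\xi^2e^{2s},\qquad \dot y=\xi
\]
for some constants $a,b,\xi$. Suppose that $\gamma\in\Gamma$ closes up a geodesic. The first equation keeps $\theta$ bounded, so $\gamma$ does not move $\theta$. In our lattice, this prevents $\gamma$ from moving $s$. The second equation then gives $\xi=0$, so by the third $\gamma$ does not move $y$. Only the identity of $\Gamma$ has these properties, and $G$ itself is easily seen to have no closed geodesic.

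\subsection{Comparison with earlier work}
The proof in \cite{AC} passes to the Euler--Arnold equation, determines its periodic solutions, and computes their holonomies, which fill four two-dimensional subgroups. It then shows that no conjugate of these subgroups meets the lattice nontrivially. Completeness is quoted from \cite{Guediri} and \cite{CF}, and the lattice comes from $\operatorname{SL}(2,\Z[\sqrt2])$.
Here no holonomy is computed and no conjugacy class is examined. Completeness is read off from the same system of equations, and the lattice is written down from a single quartic polynomial. No result of these papers is used.

The example itself is not new: the group and the type of lattice are due to \cite{ABZ}, and the metric is that of \cite{AC} (see Remark~\ref{rem:dictionary}). The concavity of $s$ is the coordinate form of a monotonicity used in \cite{AC}.
Studying geodesics on a torus bundle through the conserved momenta of the fibers is standard; see for instance Bolsinov and Taimanov \cite{BT}. So is the construction of lattices in solvable groups from Salem numbers; see for instance Kath \cite{Kath}.

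\section{General setting}
\subsection{Hamilton's equations}
Let $q$ be a semi-Riemannian metric with an orthonormal frame $(E_i)$, and put $\varepsilon_i=q(E_i,E_i)=\pm1$. We use the following textbook fact \cite[Section~3.7]{AM}: the geodesics $c$ of $q$ are the projections of the solutions of Hamilton's equations for the function
\begin{equation}\label{eq:H}
H(p)=\tfrac12\sum_i\varepsilon_i\,p(E_i)^2
\end{equation}
on the cotangent bundle, the momentum being $p=q(\dot c,\cdot)$.

\subsection{Passing to a quotient}\label{subsec:quotient}
If $q$ is a left-invariant metric on a Lie group $G$ and $\Gamma$ is a discrete subgroup, then $G\to\Gamma\backslash G$ is a locally isometric covering. Hence the quotient is complete whenever $G$ is, and a closed geodesic of period $T>0$ lifts to a nonconstant geodesic $c:\R\to G$ satisfying
\begin{equation}\label{eq:closed}
c(t+T)=\gamma\,c(t)\qquad\text{for some }\gamma\in\Gamma\text{ and all }t\in\R.
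\end{equation}

\section{A complete quotient of signature \texorpdfstring{$(2,4)$}{(2,4)} with no closed geodesic}

\subsection{The group and its metric}
Let $G=\R^2\ltimes(\C\times\R^2)$ be the universal cover of $\Euc\times\Sol$, with product
\[
(\theta,s,z,x,y)\,(\theta',s',z',x',y')=(\theta+\theta',\ s+s',\ z+e^{i\theta}z',\ x+e^{s}x',\ y+e^{-s}y').
\]
Write $z=u+iv$. A basis of left-invariant vector fields is given by $\partial_\theta$, $\partial_s$ and
\[
U=\cos\theta\,\partial_u+\sin\theta\,\partial_v,\qquad
V=-\sin\theta\,\partial_u+\cos\theta\,\partial_v,\qquad
W_+=e^{s}\partial_x,\qquad W_-=e^{-s}\partial_y.
\]
Let $q$ be the metric with orthonormal frame
\[
\underbrace{\partial_\theta,\quad W_-}_{\text{timelike}},\qquad
\underbrace{\partial_\theta+U,\quad V,\quad \partial_s,\quad W_++W_-}_{\text{spacelike}}.
\]
By construction, it is left-invariant and has signature $(2,4)$.

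Denote by $p_\theta,p_s,a,b,\xi,\eta$ the momenta conjugate to $\theta,s,u,v,x,y$. Expanding \eqref{eq:H} gives
\[
2H=2p_\theta(a\cos\theta+b\sin\theta)+a^2+b^2+p_s^2+\xi^2e^{2s}+2\xi\eta.
\]
Since $H$ does not depend on $u,v,x,y$, the momenta $a,b,\xi,\eta$ are constant along each geodesic. The remaining equations are
\begin{gather}
\dot\theta=a\cos\theta+b\sin\theta,\qquad \dot p_\theta=(a\sin\theta-b\cos\theta)\,p_\theta,\label{eq:theta}\\
\dot s=p_s,\qquad \dot p_s=-\xi^2e^{2s},\label{eq:s}\\
\dot u=a+p_\theta\cos\theta,\qquad \dot v=b+p_\theta\sin\theta,\qquad \dot x=\eta+\xi e^{2s},\qquad \dot y=\xi.\label{eq:fiber}
\end{gather}

\begin{proposition}\label{prop:complete}
The metric $q$ is geodesically complete.
\end{proposition}
\begin{proof}
Consider a solution on a bounded time interval, and put $C=|a|+|b|$. By \eqref{eq:theta}, we have $|\dot\theta|\le C$ and $|\dot p_\theta|\le C|p_\theta|$, so $\theta$ and $p_\theta$ are bounded. By \eqref{eq:s}, the quantity $p_s^2+\xi^2e^{2s}$ is constant, so $p_s$ is bounded, and hence so is $s$. Then $u,v,x,y$ are bounded by \eqref{eq:fiber}. Thus no solution leaves every compact subset of $T^*G=\R^{12}$ in finite time.
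\end{proof}

\subsection{An explicit lattice}
Consider the polynomial
\[
P(X)=X^4-X^3-X^2-X+1=\Bigl(X^2-\tfrac{1+\sqrt{13}}2X+1\Bigr)\Bigl(X^2-\tfrac{1-\sqrt{13}}2X+1\Bigr).
\]
Its roots are $\lambda>1$, $\lambda^{-1}$, and two nonreal numbers $\omega=e^{i\alpha}$ and $\bar\omega$. Modulo $2$, it has no root and differs from $(X^2+X+1)^2$, so it is irreducible over $\Q$. Consequently,
\begin{equation}\label{eq:galois}
\text{an integer polynomial that vanishes at one root of $P$ vanishes at all four.}
\end{equation}
Put
\[
L=\Z\,(\alpha,\log\lambda)+\Z\,(2\pi,0),\qquad
\Lambda=\bigl\{\bigl(f(\omega),f(\lambda),f(\lambda^{-1})\bigr)\ \big|\ f\in\Z[X]\bigr\},\qquad
\Gamma=L\times\Lambda\subset G.
\]

\begin{lemma}\label{lem:lattice}
The set $\Gamma$ is a cocompact lattice in $G$, and every $\gamma=(\theta_\gamma,s_\gamma,z_\gamma,x_\gamma,y_\gamma)\in\Gamma$ satisfies:
\begin{enumerate}
\item if $\theta_\gamma=0$, then $s_\gamma=0$;
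\item if $\theta_\gamma=y_\gamma=0$, then $\gamma$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
After reduction modulo $P$, only polynomials of degree at most $3$ are needed to define $\Lambda$. A real polynomial of degree at most $3$ is determined by its values at $\omega,\lambda,\lambda^{-1}$, since these also give its value at $\bar\omega$. Hence $\Lambda$ is the image of $\Z^4$ under a linear isomorphism $\R^4\to\C\times\R^2$, so it is a lattice.

The group $L$ acts on $\C\times\R^2$ by the powers of $A=\diag(\omega,\lambda,\lambda^{-1})$. Both $A$ and $A^{-1}$ map $\Lambda$ into itself, because they multiply $f$ by the integer polynomials $X$ and $(1-P)/X$. So $\Gamma$ is a discrete subgroup. It is cocompact: left multiplication by an element of $L$ brings $(\theta,s)$ into a fixed parallelogram, and then left multiplication by an element of $\Lambda$ brings $(z,x,y)$ into a fixed parallelepiped.

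Now write $\gamma=\bigl(n\alpha+2\pi k,\ n\log\lambda,\ f(\omega),\ f(\lambda),\ f(\lambda^{-1})\bigr)$. If $\theta_\gamma=0$, then $X^{|n|}-1$ vanishes at $\omega$, hence at $\lambda$ by \eqref{eq:galois}. Thus $n=0$, which proves (1). If moreover $f(\lambda^{-1})=0$, then $f(\omega)=f(\lambda)=0$ by \eqref{eq:galois}, which proves (2).
\end{proof}

\subsection{The compact quotient}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The manifold $\Gamma\backslash G$ is compact by Lemma~\ref{lem:lattice} and complete by Proposition~\ref{prop:complete}. By Subsection~\ref{subsec:quotient}, it remains to show that a geodesic $c$ of $G$ satisfying \eqref{eq:closed} is constant.

The function $a\cos\theta+b\sin\theta$ vanishes on a translate of $\pi\Z$, and a nonconstant solution of the first equation in \eqref{eq:theta} never reaches a zero of this function. So $\theta(t)$ is monotone and bounded. Since $\theta(t+T)=\theta(t)+\theta_\gamma$, it follows that $\theta_\gamma=0$ and that $\theta(t)$ is constant.

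Lemma~\ref{lem:lattice}(1) now gives $s_\gamma=0$, so that
\[
s(t+T)=s(t),\qquad y(t+T)=y(t)+y_\gamma.
\]
By \eqref{eq:s}, the periodic function $s$ satisfies $\ddot s=-\xi^2e^{2s}\le0$. It is therefore constant, and $\xi=0$. Then $\dot y=0$ by \eqref{eq:fiber}, so $y_\gamma=0$, and $\gamma$ is the identity by Lemma~\ref{lem:lattice}(2).

Thus $c$ is periodic in $G$, and so is $p_\theta=q(\dot c,\partial_\theta)$. As $\theta$ is constant, \eqref{eq:theta} gives $p_\theta(t)=p_\theta(0)e^{\kappa t}$ for some real number $\kappa$, so $p_\theta$ is constant. All the velocities in \eqref{eq:fiber} are then constant. Hence $c:\R\to\R^6$ is both affine and periodic, so it is constant.
\end{proof}

\begin{remark}\label{rem:dictionary}
The basis $(e,f_2,f_3,h,e_1,e_2)$ of \cite[Section~4]{AC} corresponds to
\[
\bigl(\partial_\theta+\tfrac12U,\ U,\ -V,\ -\partial_s,\ W_-,\ W_+\bigr),
\]
and under this correspondence $q$ is the metric $q_1\oplus q_2$ of that paper. Dividing $G$ and $\Gamma$ by the central subgroup generated by $(2\pi,0,0,0,0)$ turns $\Gamma$ into an irreducible lattice of $\Sol\times\Euc$, in the terminology used there.
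\end{remark}

\section*{AI declaration}
This note, including its proofs, was written by an AI system.

\end{document}
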